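# Resolution with Arithmetic: Exponential Lower Bounds on Theory Lemmas and Dag-Like R(CP)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solvers for satisfiability modulo theories refute an arithmetic formula by adding *theory lemmas*, that is, valid clauses of inequalities, until the contradiction becomes purely propositional. Exponential lower bounds on the number of lemmas are known when the lemmas use only atoms of the input. To our knowledge it has been open whether polynomially many lemmas always suffice for linear arithmetic once new atoms are allowed.

We show that they do not. We give explicit formulas with $O(n)$ clauses and coefficients $\pm1$ that require $2^{\Omega(n)}$ lemmas, over the reals and over the integers, whatever linear atoms are introduced. For lemmas of bounded width the bound persists with polynomial atoms of degree up to $\Omega(n)$. No restriction is placed on the propositional reasoning. The proof carries the covering argument of Part and Tzameret from equations to inequalities.

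We then turn to bounded integer programs. We show that Krajíček's dag-like system R(CP), with unrestricted coefficients and width, needs $2^{\Omega(n)}$ lines to refute an explicit program with $O(n)$ variables and constraints. We also obtain an exponential bound for formulas of difference logic. Our instances have non-boolean variables, and we show that this is necessary for any super-polynomial bound on the number of lemmas.

## 1 Introduction

Resolution modulo a theory is the reasoning behind most solvers for satisfiability modulo theories (SMT) [NOT06]. The input is a set of clauses whose atoms are, for instance, linear inequalities. A SAT-solver treats the atoms as unrelated propositional variables. When it proposes truth values that are arithmetically impossible, a theory solver returns a *theory lemma*, a valid clause that excludes them. The run ends when the input and the lemmas are propositionally unsatisfiable. The number of lemmas therefore bounds the running time from below, however good the SAT-solver is.

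If lemmas may mention only atoms of the input, exponentially many can be needed. The diamond formulas are the standard example [SSB02, BDM08], and Hadarean, Horn and King [HHK15] gave a general criterion for such fixed-alphabet bounds. New atoms change the picture. With them, cubically many transitivity lemmas handle every formula of equality logic [BV02], and the diamonds become easy. Splitting on demand [BNOT06] and model-constructing calculi [MJ13] create atoms during the search, and Robere, Kolokolova and Ganesh [RKG18] introduced the proof system $\mathrm{Res}^*(T)$ to model solvers with this ability. For linear arithmetic, Fourier–Motzkin elimination yields a sufficient set of lemmas [Str02], but not one of polynomial size. We know of no earlier super-polynomial lower bound on the number of lemmas that allows arbitrary new inequalities.

A closely related question comes from integer programming. Krajíček [Kra98] introduced R(CP), which is resolution over integer linear inequalities with the cutting planes rules. He proved a lower bound that depends on the width of the clauses and the magnitude of the coefficients. Tree-like R(CP) is equivalent to branch-and-bound with general disjunctions [BFI+18]. Lower bounds for it were proved by Fleming et al. [FGI+21] for bounded coefficients and by Gläser and Pfetsch [GP24] in general. For dag-like R(CP) with unrestricted width and coefficients we know of no super-polynomial lower bound on any integer program.

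More is known when inequalities are replaced by equations. Part and Tzameret [PT21] proved an exponential dag-like lower bound for resolution over linear equations over $\mathbb Q$, using a subset-sum instance rather than a CNF. Braun [Bra26] and Pang [Pan26] recently proved dag-like bounds for CNFs over finite fields. These results do not apply to inequalities.

### 1.1 Our Results and Techniques

We prove exponential lower bounds on the number of theory lemmas with arbitrary new atoms, and deduce a lower bound for unrestricted R(CP) on integer programs.

Our starting point is the argument of [PT21]. In a refutation of a single equation $f=0$, a linear polynomial $g$ matters only up to multiples of $f$. For a suitable $f$, at most one of the equations $g+af=0$ has many boolean solutions. This lets one reinterpret the refutation without its axiom, at the price of some exceptional equations. Each exceptional equation holds on an exponentially small part of the boolean cube, and together they must cover it.

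Subset sum itself cannot serve our purpose, since with inequalities it needs only polynomially many lemmas (Proposition 7). We use a different instance, and we select the distinguished representative of an atom by a majority vote.

#### 1.1.1 Background

For a domain $D\subseteq\mathbb R^N$, a *$D$-lemma* is a clause that holds at every point of $D$. A set $\Lambda$ of lemmas *refutes* a formula $\Phi$ if $\Phi\cup\Lambda$ is propositionally unsatisfiable. We charge only for the number of lemmas. Their coefficients, their proofs and the final propositional refutation are all free. A lower bound on $|\Lambda|$ thus applies to $\mathrm{Res}^*(T)$, and equally to Frege or Extended Frege systems whose propositional variables stand for inequalities.

We address three questions:

- **(Q1)** Is every unsatisfiable formula of linear arithmetic refuted by polynomially many lemmas?
- **(Q2)** If not, do nonlinear atoms help?
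- **(Q3)** What happens for bounded integer programs, and for difference constraints?

#### 1.1.2 Real and Integer Arithmetic Lower Bounds

Let $G$ be a 3-regular expander on $n$ vertices. Give each edge two flow variables and a selector that makes one of them *active*. The formula $\mathsf{Flow}_G$ says that the active variables give every vertex net outflow at least 1. It has $8n$ clauses of width 4.

**Theorem** (Theorem 13; Main lower bound). *Every set of linear lemmas that refutes $\mathsf{Flow}_G$, over the reals or over the integers, has size $2^{\Omega(n)}$.*

The bound is tight up to the constant in the exponent. The lemmas may have any width, so the theorem holds even if the theory solver is an oracle for integer programming.

**Theorem** (Theorem 12; Nonlinear atoms). *For every $k$ there is $\delta>0$ such that refuting $\mathsf{Flow}_G$ by lemmas of width at most $k$, with atoms of degree at most $\delta n$, takes $2^{\Omega(n)}$ lemmas.*

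Width 3 already covers adding and multiplying inequalities, nonnegativity of squares, rounding, and case distinctions on signs.

The proof goes as follows. Fix the selectors. The contradiction then comes from one identity: the net outflows sum to zero. A linear combination of the outflows is defined only up to a multiple of this sum, and at most one of its representations is sparse. This corresponds to the unique representative in [PT21].

For each vertex $u$ we build a point that violates only the constraint at $u$. This point evaluates the representation in which $u$ has coefficient zero, so most of the $n$ points evaluate the sparse one if it exists. We give every atom the truth value that it has at most of the points. If all votes were nearly unanimous, this assignment would satisfy both the formula and the narrow lemmas. So for every choice of selectors some atom must split the vote. We show that one atom can do so for only an exponentially small fraction of the choices.

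Several ingredients are classical. Near-solutions and bottleneck counting go back to Haken [Hak85], and the use of expanders to Urquhart [Urq87]. Boolean flow tautologies appear in Alekhnovich and Razborov [AR01], and selecting among copies of a variable is the indexing construction of Raz and McKenzie [RM99]. Building one inconsistent assignment out of many real ones is in the spirit of Razborov's method of approximations [Raz89].

#### 1.1.3 Integer Programming Lower Bounds

The argument above uses points whose coordinates are huge compared with the coefficients in the lemmas. This is impossible inside a fixed box, where we use anti-concentration instead. Let $\mathsf{IP}_G$ be the big-$M$ encoding of $\mathsf{Flow}_G$. It has $O(n)$ bounded variables, $O(n)$ constraints and bit-size $O(n^2)$.

**Corollary** (Corollary 16; Dag-like R(CP)). *Every R(CP) refutation of $\mathsf{IP}_G$ has $2^{\Omega(n)}$ lines, regardless of its width and coefficients.*

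#### 1.1.4 Difference Logic

In difference logic all atoms have the form $x-y\ge c$. If the constants are polynomially bounded integers, polynomially many transitivity lemmas suffice, because an infeasible system contains a contradictory simple cycle (cf. [SSB02]). This fails for constants written in binary. Here, as in [PT21], we use the fact that the subset sums of $1,2,\dots,2^{n-1}$ are distinct.

**Theorem** (Theorem 17; Difference logic). *There is a difference logic formula $\mathsf{Diff}_G$, with $O(n^2)$ clauses and $n$-bit constants, that requires $2^{\Omega(n)}$ lemmas of linear real arithmetic.*

Table 1 summarizes the results.

| Formula | Lemmas allowed | Number needed |
|---|---|---|
| $\mathsf{Flow}_G$ | linear, any width, over $\mathbb R$ or $\mathbb Z$ | $2^{\Theta(n)}$ |
| $\mathsf{Flow}_G$ | degree $\le\delta n$, bounded width, over $\mathbb R$ or $\mathbb Z$ | $2^{\Theta(n)}$ |
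| $\mathsf{IP}_G$ | linear; any width over $\mathbb R$, bounded width over $\mathbb Z$ | $2^{\Theta(n)}$ |
| $\mathsf{Diff}_G$ | as in the previous row | $2^{\Omega(n)}$ |
| any linear formula in 0-1 variables | linear, width 3, over $\{0,1\}$ | polynomial |

*Table 1: The number of theory lemmas when new atoms are allowed.*

**Remark.** The results have two limits. First, they do not give a lower bound for R(CP) on CNF formulas, and the last row of the table shows that counting lemmas cannot give one. Second, refutations may introduce atoms and propositional definitions, but not arithmetic variables defined by cases. If one may name the active variable of each edge by an if-then-else term, $O(n)$ lemmas refute $\mathsf{Flow}_G$.

## 2 Preliminaries

### 2.1 Notation

An *atom* is $q\ge0$ or $q=0$, where $q$ is a real polynomial in $N$ variables. It is *linear* if $\deg q\le1$. A *literal* is an atom or its negation, and $q>0$ stands for $\neg(-q\ge0)$. A *clause* is a disjunction of literals, and its *width* is their number. A *formula* $\Phi$ is a finite set of clauses, and $|\Phi|$ is their number. Signs take the three values $-,0,+$.

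We use one elementary fact about the lexicographic order on monomials in $y_1\succ\dots\succ y_l$.

> $(*)$ For finitely many nonzero polynomials there are positive integers $y_1>\dots>y_l$ at which each of them has the sign of its leading coefficient.

To see this, take $y_i=K^{h^{l-i}}$, with $h\ge2$ larger than all the degrees and $K$ a sufficiently large integer.

### 2.2 Proof Systems

**Definition 1.** Let $D\subseteq\mathbb R^N$. A *$D$-lemma* is a clause that is true at every point of $D$. A finite set $\Lambda$ of lemmas *refutes* $\Phi$ if no assignment of truth values to atoms satisfies all the clauses of $\Phi\cup\Lambda$.

Every $\mathbb R^N$-lemma is a $\mathbb Z^N$-lemma, so lower bounds over the integers imply lower bounds over the reals.

The lines of R(CP) [Kra98] are disjunctions of linear inequalities with integer coefficients. The initial lines are the input constraints and the axioms $(\ell\ge c)\vee(\ell\le c-1)$. Besides weakening and contraction, the rules are

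$$
\frac{C\vee(\ell\ge c)\qquad C'\vee(\ell'\ge c')}{C\vee C'\vee(\lambda\ell+\lambda'\ell'\ge\lambda c+\lambda'c')},\qquad
\frac{C\vee(\lambda\ell\ge c)}{C\vee(\ell\ge\lceil c/\lambda\rceil)},\qquad
\frac{C\vee(0\ge\lambda)}{C}.
$$

Here $\ell,\ell'$ are integer linear forms, $c,c'$ are integers, and $\lambda,\lambda'$ are positive integers. A *refutation* derives the empty clause. Lines may be reused.

### 2.3 Hard Instances

#### 2.3.1 Expanders and Flows

Throughout, $G=(V,E)$ is a 3-regular graph on $n\ge4$ vertices in which every set $U$ of at most $n/2$ vertices has at least $\alpha|U|$ edges leaving it. Here $0<\alpha\le1$ is a constant. Explicit infinite families are known [Mor94]. We fix a width bound $k\ge4$ and put

$$w=\frac{\alpha n}{2k}.$$

**Lemma 2.** *If $W\subseteq E$ and $|W|<w$, then $G-W$ has a connected component with more than $n-\frac n{2k}$ vertices.*

*Proof.* If every component had at most $n/2$ vertices, summing their boundaries would give $2|W|\ge\alpha n$, which is false. So some component $U$ has more than $n/2$ vertices. All edges leaving $V\setminus U$ lie in $W$. Hence $|V\setminus U|\le|W|/\alpha<n/2k$. ∎

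We call $U$ the *large component* of $G-W$.

Orient the edges arbitrarily. Let $\sigma(v,e)$ be $1$ if $e$ leaves $v$ and $-1$ if $e$ enters $v$. The *net outflow* of $z\in\mathbb R^E$ at $v$ is $\sum_{e\ni v}\sigma(v,e)z(e)$. The net outflows always sum to zero.

Fix a spanning tree $T$. Let $f_1,\dots,f_r$ be the edges outside $T$, so $r=n/2+1\le n$. Let $\gamma_j$ be the unit flow around the cycle in $T+f_j$, directed so that $\gamma_j(f_j)=1$. For $u\in V$, $t\in\mathbb R^r$ and $a\in\mathbb R^V$ define

$$z_u(t,a)=\sum_{j=1}^rt_j\gamma_j+\sum_{v\in V}a_v\cdot(\text{the unit flow from }v\text{ to }u\text{ along }T).$$

**Lemma 3.**

1. *The flow $z_u(t,a)$ has value $t_j$ on $f_j$ and net outflow $a_v$ at every $v\ne u$. The map $(t,a)\mapsto z_u(t,a)$ is onto $\mathbb R^E$.*
2. *Let $\pi$ be the unit flow along a simple path from $u'$ to $u\neq u'$, and let $A=\sum_va_v$. Then*
$$z_u(t,a)-z_{u'}(t,a)=A\Big(\pi-\sum_j\pi(f_j)\gamma_j\Big).$$

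*Proof.* The values in (1) follow from the definition. A flow is determined by its values outside $T$ and its net outflows at the vertices other than $u$, since a tree carries no nonzero circulation. This gives surjectivity. In (2), both sides vanish outside $T$, and both have net outflow $A$ at $u'$, $-A$ at $u$ and zero elsewhere. ∎

#### 2.3.2 The Flow Formula

The formula $\mathsf{Flow}_G$ has variables $s_e,x_e^+,x_e^-$ for $e\in E$, so $N=9n/2$. For every vertex $v$ and every choice of signs $\beta_e\in\{+,-\}$ on its three edges, it contains the clause

$$\bigvee_{e\ni v}(-\beta_es_e\ge1)\ \vee\ \Big(\sum_{e\ni v}\sigma(v,e)\,x_e^{\beta_e}\ge1\Big).\tag{1}$$

It has no real solution. Given a point, let $b_e=+$ if $s_e\ge0$ and $b_e=-$ otherwise. The clauses with $\beta=b$ then say that the flow $z(e)=x_e^{b_e}$ has net outflow at least 1 everywhere, which is impossible.

#### 2.3.3 The Integer Program

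Let $M=2n2^n$. The program $\mathsf{IP}_G$ has variables $y_e,x_e^+,x_e^-$. Write $y_e^+=1-y_e$ and $y_e^-=y_e$. The constraints are the bounds $0\le y_e\le1$ and $-M\le x_e^\pm\le M$, together with

$$\sum_{e\ni v}\Big(\sigma(v,e)\,x_e^{\beta_e}+(3M+1)\,y_e^{\beta_e}\Big)\ge1\tag{2}$$

for all $v$ and $\beta$ as above. There is no solution with integral $y$: choose $b$ so that all $y_e^{b_e}=0$, and add the constraints with $\beta=b$. We regard $\mathsf{IP}_G$ as a formula with $17n$ clauses of width 1.

#### 2.3.4 The Difference Formula

Let $L=3n^2$. Number the triples $(v,e,i)$ with $e\ni v$ and $0\le i<n$ by the residues $j$ modulo $L$, so that the triples of each vertex $v$ are consecutive. They form the *block* of $v$. For every $j$ there are variables $x_j^+$ and $x_j^-$.

A *switch* is an atom $y-y'\ge0$ on two variables that occur in no other atom of the formula. There is one switch for every $j$, read as a sign $b_j\in\{+,-\}$, and one for every pair $(e,i)$, read as a bit $\zeta_{e,i}$. For $j=(v,e,i)$, the formula $\mathsf{Diff}_G$ has eight clauses of width 4 that express

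$$x_{j+1}^{b_{j+1}}-x_j^{b_j}\ \ge\ \sigma(v,e)\,2^i\zeta_{e,i}+1.\tag{3}$$

Summing (3) over all $j$ gives $0\ge L$, so there is no real solution.

## 3 Basic Properties of Theory Lemmas

### 3.1 Normal Forms

We first show that wide linear lemmas over the reals can be replaced by narrow ones.

**Proposition 4.** *Every linear $\mathbb R^N$-lemma is a propositional consequence of $O(N)$ linear $\mathbb R^N$-lemmas of width at most 3.*

*Proof.* The negation of the lemma is an infeasible system of weak inequalities, strict inequalities, equations and non-equalities. Let $P$ be the convex set defined by the constraints other than non-equalities. A nonempty convex set covered by finitely many affine subspaces lies in one of them. So either $P$ is empty, or a single non-equality $q\ne0$ of the system contradicts $P$. In the second case we split on the lemma $(q=0)\vee(q>0)\vee(-q>0)$. An equation implies each of its two inequalities by a lemma of width 2.

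It remains to treat at most two infeasible systems of weak and strict inequalities. By Helly's theorem each has an infeasible subsystem of at most $N+1$ inequalities. By Motzkin's transposition theorem [Sch86], a positive combination of some of these is a false constant inequality. Here a combination is strict if one of its summands is. Each partial sum follows from the previous one and the next summand by a lemma of width 3. A lemma of width 1 refutes the last. ∎

For formulas such as $\mathsf{Flow}_G$, integer lemmas are no stronger than real ones.

**Proposition 5.** *Suppose that $\Phi$ has $m$ atoms and that each of its literals has the form $\ell\ge1$, with $\ell$ a nonzero homogeneous linear form. If $S$ linear $\mathbb Z^N$-lemmas refute $\Phi$, then so do at most $S+m$ linear $\mathbb R^N$-lemmas.*

*Proof.* Let $\Lambda$ be the given set. Write each nonconstant polynomial of $\Phi\cup\Lambda$ as $\ell+c$ with $\ell$ homogeneous. Choose $\eta\in\mathbb R^N$ at which none of these $\ell$ vanishes. Replace each atom $\theta$ by a literal $\theta^*$ as follows:

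- $\ell+c\ge0$ becomes $\ell\ge0$ if $\ell(\eta)>0$, and $\ell>0$ if $\ell(\eta)<0$;
- $\ell+c=0$ becomes $-1\ge0$;
- constant atoms are unchanged.

Let $x\in\mathbb R^N$ and let $\varepsilon>0$ be small. No $\ell$ vanishes at $x+\varepsilon\eta$, and $(\ell+c\ge0)^*$ holds at $x$ exactly when $\ell(x+\varepsilon\eta)>0$. Take a rational point close to $x+\varepsilon\eta$ and multiply it by a large common multiple of its denominators. This gives an integer point $x'$ at which every $\ell+c$ has the sign of $\ell(x+\varepsilon\eta)$. So $\theta^*$ holds at $x$ if and only if $\theta$ holds at $x'$. Therefore $\Lambda^*$ consists of $\mathbb R^N$-lemmas.

Substitution preserves propositional unsatisfiability, so $\Lambda^*$ refutes $\Phi^*$. For each atom $\theta$ of $\Phi$, the clause $\neg\theta\vee\theta^*$ is an $\mathbb R^N$-lemma. With these $m$ lemmas, $\Phi$ propositionally implies $\Phi^*$. ∎

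### 3.2 Upper Bounds

**Proposition 6.** *Both $\mathsf{Flow}_G$ (over $\mathbb R$) and $\mathsf{IP}_G$ (over $\mathbb Z$) are refuted by $2^{O(n)}$ linear lemmas of width at most 3.*

*Proof.* For $\mathsf{Flow}_G$, take $\neg(s_e\ge1)\vee\neg(-s_e\ge1)$ for each $e$. For each $b\in\{+,-\}^E$, add the lemma saying that one of the $n$ flow inequalities with $\beta=b$ fails. For $\mathsf{IP}_G$, take $(y_e\le0)\vee(y_e\ge1)$ for each $e$, and one real lemma for each of the $2^{|E|}$ cases. Now apply Proposition 4. ∎

The next proposition shows that hard instances must have non-boolean variables. It uses the familiar bit-by-bit evaluation of a threshold function (cf. [BW06]).

**Proposition 7.** *Let $\Phi$ have $m$ linear atoms, with integer coefficients of absolute value less than $2^B$, where $B\ge1$. If $\Phi$ has no solution in $\{0,1\}^N$, then it is refuted by $O(mBN^2)$ linear $\{0,1\}^N$-lemmas of width at most 3.*

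*Proof.* Include the lemmas $(x_i=0)\vee(x_i=1)$. For a truth assignment that satisfies them, choose $\xi\in\{0,1\}^N$ so that all the atoms $x_i=\xi_i$ are true. It suffices to add lemmas that force each atom of $\Phi$ to take its value at $\xi$.

If a linear polynomial $g$ has coefficients in $\{0,\pm1\}$, then $O(N^2)$ lemmas force the atom $g=g(\xi)$. These lemmas derive the value of each partial sum from the value of the previous one and that of the next variable.

For a general $q$, obtain $q_j$ by replacing each coefficient $a$, including the constant term, by $\lfloor a/2^j\rfloor$. Then $q_B$ has coefficients in $\{0,-1\}$, and $g_j=q_j-2q_{j+1}$ has coefficients in $\{0,1\}$. So their values can be forced. For integers $-N-1\le c\le0$ and $0\le h\le N+1$, two lemmas of width 3 express

$$g_j=h\ \longrightarrow\ \big(q_j\ge c\ \leftrightarrow\ q_{j+1}\ge\lceil(c-h)/2\rceil\big).$$

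The new threshold lies in the same range as $c$. Add the lemmas that decide $q_B\ge c$ from the value of $q_B$. By downward induction on $j$, all the atoms $q_j\ge c$ are forced to their values at $\xi$, including $q\ge0$. An equation $q=0$ is decided from $q\ge0$ and $-q\ge0$. ∎

## 4 Lower Bounds for Real and Integer Arithmetic

We begin with a general statement that underlies all our lower bounds.

**Definition 8.** A family of points $(p_u)_{u\in V}$ is *critical* for $\Phi$ if each clause of $\Phi$ is false at $p_u$ for at most one $u$. A polynomial $q$ *splits* the family if there is no set of more than $n-\frac n{2k}$ indices $u$ on which the sign of $q(p_u)$ is constant.

**Theorem 9.** *Let $\Lambda$ be a set of $D$-lemmas that refutes $\Phi$, and let all clauses of $\Phi\cup\Lambda$ have width at most $k$. Then every critical family of points of $D$ is split by one of the at most $k(|\Phi|+|\Lambda|)$ polynomials occurring in $\Phi\cup\Lambda$.*

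*Proof.* Suppose that none of them splits the family. Give each atom the truth value that it has at the majority of the points. It has the opposite value for fewer than $n/2k$ indices.

This assignment falsifies some clause $C\in\Phi\cup\Lambda$. Since $C$ has at most $k$ atoms, $C$ is false at $p_u$ for more than $n/2$ indices $u$. But a lemma is false for no index, and a clause of $\Phi$ for at most one. ∎

We now turn to $\mathsf{Flow}_G$. For $b\in\{+,-\}^E$, call the variables $x_e^{b_e}$ *active*. Call all other variables, including the $s_e$, *idle*. Fix a lexicographic order on monomials. View a nonzero polynomial $q$ as a polynomial in the idle variables whose coefficients are polynomials in the active ones. Let $\mu_b$ be its leading monomial and $q_b\ne0$ the coefficient of $\mu_b$. We say that $q$ is *fat at $b$* if $q_b$ depends on at least $w$ variables.

**Lemma 10.** *A nonzero polynomial $q$ of degree at most $d$ is fat at no more than a $\binom{N+d}{d}2^{-w}$ fraction of all $b$.*

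*Proof.* For a monomial $\mu$ of degree at most $d$, consider the monomials of $q$ of the form $\mu\nu$, where $\nu$ shares no variable with $\mu$. Let $Z_\mu$ be the set of variables that occur in these $\nu$. This set does not depend on $b$.

Suppose that $\mu_b=\mu$. Then every variable of $q_b$ lies in $Z_\mu$. Moreover, every variable of $Z_\mu$ is active. Otherwise the idle part of some $\mu\nu$ would be a proper multiple of $\mu$, and hence larger than $\mu$.

So if $q$ is fat at $b$, then some set $Z_\mu$ of size at least $w$ consists of active variables. For a fixed set this has probability at most $2^{-w}$ over a uniform $b$. There are $\binom{N+d}{d}$ choices of $\mu$. ∎

**Lemma 11.** *For every $b$ and every finite set $Q$ of nonzero polynomials, $\mathsf{Flow}_G$ has a critical family in $\mathbb Z^N$ such that every $q\in Q$ that splits it is fat at $b$.*

*Proof.* Identify the active variables with the coordinates of $\mathbb R^E$. For $q\in Q$ and $u\in V$ let

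$$g_{q,u}(t,a)=q_b\big(z_u(t,a)\big).$$

This polynomial is nonzero, because $z_u$ is onto. Order its variables so that every $t_j$ is above every $a_v$. By $(*)$, fix positive integers $t,a$ at which every $g_{q,u}$ has the sign of its leading coefficient. The active coordinates of $p_u$ are $z_u(t,a)$.

The idle coordinates are the same for all $u$. Each $x_e^{-b_e}$ is a positive integer, and each $s_e$ is $b_e$ times a positive integer. Once the active coordinates of $p_u$ are substituted, $q$ becomes a polynomial in the idle variables with nonzero leading term $g_{q,u}(t,a)\,\mu_b$. By $(*)$ again, we can choose these positive integers so that

$$\operatorname{sign}q(p_u)=\epsilon_q\cdot\operatorname{sign}g_{q,u}(t,a)\qquad\text{for all }q\in Q,\ u\in V.\tag{4}$$

Here $\epsilon_q=\pm1$ is the sign of the value of $\mu_b$, which does not depend on $u$.

The family is critical. A clause (1) with $\beta_e\ne b_e$ for some $e$ holds at every point, since $-\beta_es_e=|s_e|\ge1$. The clause of $v$ with $\beta=b$ holds at $p_u$ for $u\ne v$, since the net outflow at $v$ is $a_v\ge1$.

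Suppose that $q$ is not fat at $b$. Let $W$ be the set of edges whose active variable occurs in $q_b$, and let $U$ be the large component of $G-W$. For distinct $u,u'\in U$, take the unit flow $\pi$ along a simple path from $u'$ to $u$ that avoids $W$. Adding a multiple of $\pi$ to a flow does not change the value of $q_b$. So Lemma 3(2) gives the polynomial identity

$$g_{q,u}(t,a)=g_{q,u'}(t',a),\qquad\text{where }t'_j=t_j-\pi(f_j)\sum_va_v.$$

This substitution turns each monomial into itself plus smaller monomials. Hence $g_{q,u}$ and $g_{q,u'}$ have the same leading term. By (4), the sign of $q(p_u)$ is constant on $U$. By Lemma 2, $q$ does not split the family. ∎

**Theorem 12.** *Let $\Lambda$ be a set of $\mathbb Z^N$-lemmas of width at most $k$, with atoms of degree at most $d\ge1$, that refutes $\mathsf{Flow}_G$. Then*

$$|\Lambda|\ \ge\ \frac{2^{\alpha n/2k}}{k\binom{N+d}{d}}-8n.$$

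*In particular, for fixed $k$ there is $\delta>0$ such that $|\Lambda|=2^{\Omega(n)}$ whenever $d\le\delta n$.*

*Proof.* Let $Q$ be the set of nonzero polynomials in $\mathsf{Flow}_G\cup\Lambda$, so $|Q|\le k(8n+|\Lambda|)$. By Theorem 9 and Lemma 11, for every $b$ some $q\in Q$ is fat at $b$. Lemma 10 then gives $|Q|\binom{N+d}{d}2^{-w}\ge1$, which is the first claim.

For $d\le\delta n$ we have $\binom{N+d}{d}\le\big(\mathrm e(4.5+\delta)/\delta\big)^{\delta n}$. This is at most $2^{w/2}$ if $\delta$ is small enough in terms of $\alpha$ and $k$. ∎

**Theorem 13.** *Every set of linear $\mathbb Z^N$-lemmas, of any width, that refutes $\mathsf{Flow}_G$ has size $2^{\Omega(n)}$. The same holds for $\mathbb R^N$-lemmas.*

*Proof.* Let the set have size $S$. Proposition 5 gives a refuting set of $S+O(n)$ linear $\mathbb R^N$-lemmas. Proposition 4 turns it into one of $O(n(S+n))$ linear lemmas of width at most 3. Theorem 12 with $k=4$ and $d=1$ now gives $S=\Omega(2^{\alpha n/8}/n^2)$. ∎

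## 5 Dag-Like Lower Bounds for Integer Programs

Let $D$ be the set of integer points that satisfy the bounds of $\mathsf{IP}_G$. We define a random family in $D$.

Choose $b\in\{+,-\}^E$ uniformly, and set $y$ so that all $y_e^{b_e}=0$. Choose the idle variables $x_e^{-b_e}$ and the numbers $t_1,\dots,t_r$ independently and uniformly from $\{1,\dots,2^n\}$. We call these the *parameters*. The point $p_u$ has these values of $y$ and of the idle variables, and its active coordinates are $z_u(t,\mathbf 1)$.

The active coordinates have absolute value at most $r2^n+n\le M$, so $p_u\in D$. A constraint (2) with $\beta_e\neq b_e$ for some $e$ has left-hand side at least $-3M+(3M+1)=1$. The constraint of $v$ with $\beta=b$ holds at $p_u$ for $u\ne v$. So the family is always critical.

**Lemma 14.** *A linear polynomial $q$ with arbitrary real coefficients splits this family with probability at most $2^{-w}+(4n^2+1)2^{-n}$.*

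*Proof.* Sort the $x$-variables by decreasing absolute value of their coefficients in $q$. Except with probability at most $2^{-w}$, one of the first $\lceil w\rceil$ is idle. Fix a $b$ for which this happens.

Let $\kappa(e)$ be the coefficient of $x_e^{b_e}$ in $q$. The value $q(p_u)$ is an affine function of the parameters whose linear part does not depend on $u$. The coefficient of $t_j$ in it is $\kappa\cdot\gamma_j$. Let $\rho$ be the largest absolute value of the coefficient of a parameter, and let

$$W=\{e:|\kappa(e)|>\rho\}.$$

The active variables of these edges precede every idle variable in the sorted list, so $|W|<w$. Let $U$ be the large component of $G-W$. For distinct $u,u'\in U$, apply Lemma 3(2) with $A=n$ and a path that avoids $W$:

$$|q(p_u)-q(p_{u'})|=n\,\Big|\kappa\cdot\pi-\sum_j\pi(f_j)\,\kappa\cdot\gamma_j\Big|\le2n^2\rho.$$

If $\rho=0$, then $q(p_u)$ is constant on $U$ and $q$ does not split the family. If $\rho>0$, fix $u\in U$. Splitting then requires $|q(p_u)|\le2n^2\rho$. Fix all the parameters except one whose coefficient is $\pm\rho$. At most $4n^2+1$ of its $2^n$ values satisfy this inequality. ∎

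**Theorem 15.** *Let $k$ be fixed and let $\Lambda$ refute $\mathsf{IP}_G$. Suppose that each member of $\Lambda$ is a linear $\mathbb R^N$-lemma of any width or a linear $D$-lemma of width at most $k$. Then $|\Lambda|=2^{\Omega(n)}$.*

*Proof.* Proposition 4 gives a refuting set $\Lambda'$ of $O(n|\Lambda|)$ linear $D$-lemmas of width at most $k$. By Theorem 9, the random family is always split by a polynomial of $\mathsf{IP}_G\cup\Lambda'$. By Lemma 14 and the union bound,

$$k\,(17n+|\Lambda'|)\,\big(2^{-w}+(4n^2+1)2^{-n}\big)\ge1.\qquad∎$$

**Corollary 16.** *Every dag-like R(CP) refutation of $\mathsf{IP}_G$ has $2^{\Omega(n)}$ lines.*

*Proof.* Each axiom $(\ell\ge c)\vee(\ell\le c-1)$ is a $\mathbb Z^N$-lemma of width 2. For each of the three rules in Section 2.2, the conclusion follows propositionally from the premises and one $\mathbb Z^N$-lemma, of width at most 3, 2 and 1 respectively. Weakening and contraction need no lemma. So a refutation with $S$ lines yields a refuting set of at most $S$ lemmas, and Theorem 15 applies. ∎

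The proof uses nothing about the shape of the lines. The bound therefore also holds when lines are arbitrary boolean formulas or circuits over linear inequalities and any sound propositional rules are added.

## 6 Lower Bounds for Difference Logic

In $\mathsf{Diff}_G$ the role of the random parameters is played by the subset sums $\sum_i2^i\zeta_{e,i}$.

**Theorem 17.** *Let $k$ be fixed and let $\Lambda$ refute $\mathsf{Diff}_G$. Suppose that each member of $\Lambda$ is a linear $\mathbb R^N$-lemma of any width or a linear $\mathbb Z^N$-lemma of width at most $k$. Then $|\Lambda|=2^{\Omega(n)}$.*

*Proof.* By Proposition 4 we may assume that all widths are at most $k$, at the cost of a factor $O(n^2)$. Let $Q$ be the set of polynomials in $\mathsf{Diff}_G\cup\Lambda$.

*The family.* Choose $b$ and $\zeta$ uniformly and independently. Write $x_j$ for the active variable $x_j^{b_j}$, and call all other variables idle. In $p_u$ we set $x_0=\tau$ and make every inequality (3) an equality, except the last one in the block of $u$. There the left-hand side is smaller than the right-hand side by $L$. This is consistent, because the right-hand sides sum to $L$.

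The integer $\tau$ and the idle values are the same for all $u$. We choose them by $(*)$, applied to the nonzero polynomials among the $q(p_u)$, viewed as functions of $\tau$ and the idle variables. The two variables of each switch are ordered as $b$ and $\zeta$ require. The family is then critical.

If $q\in Q$ contains an idle variable, or if the coefficients of its variables have nonzero sum, then the leading term of $q(p_u)$ does not depend on $u$. Such a $q$ does not split the family.

*The remaining polynomials.* Fix $q\in Q$. The probability that $q$ has at least $w/3$ variables, all of them active, is at most $2^{-w/3}$. It remains to consider a fixed $b$ for which $q$ has fewer than $w/3$ variables, all active, with coefficients summing to zero. Then

$$q=c+\sum_jC_j\,(x_{j+1}-x_j)$$

for real numbers $C_j$ such that $C_{j-1}-C_j$ is the coefficient of $x_j$.

Call a vertex *broken* if its block contains an index $j$ such that $x_j$ occurs in $q$. Let $W$ be the set of edges at broken vertices, so $|W|<w$. Broken vertices are isolated in $G-W$, so the large component $U$ contains none. For $v\in U$, the number $C_j$ therefore takes a single value $C(v)$ on the block of $v$. For $u\in U$ we get

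$$q(p_u)=c+\sum_{j=(v,e,i)}C_j\big(\sigma(v,e)2^i\zeta_{e,i}+1\big)-L\cdot C(u).$$

Let $\rho$ be the maximum of $|C(v)-C(v')|$ over the edges $vv'$ inside $U$. Since $U$ is connected, $|q(p_u)-q(p_{u'})|\le Ln\rho$ for $u,u'\in U$. If $\rho=0$, then $q$ does not split the family.

If $\rho>0$, fix $u\in U$ and an edge $e$ that attains the maximum. Splitting requires $|q(p_u)|\le Ln\rho$. The bits of $e$ contribute exactly $\pm\rho\sum_i2^i\zeta_{e,i}$ to $q(p_u)$, and the $2^n$ subset sums are distinct integers. So, with all other bits fixed, splitting has probability at most $(2Ln+1)2^{-n}$.

By Theorem 9 and the union bound,

$$|Q|\,\big(2^{-w/3}+(6n^3+1)2^{-n}\big)\ge1.$$

Since $|Q|\le k(24n^2+|\Lambda|)$, the theorem follows. ∎
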